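\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\sn}{\mathsf n}
\newcommand{\sv}{\mathsf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{(#2.)}}

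\title[Connectedness of the disordered phase]{Seeds and erasure:\\ connectedness of the disordered phase of lattice spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider translation-invariant, finite-range spin systems on $\Z^d$. Landau's picture of phases predicts that any two disordered states with the same symmetry can be joined without a phase transition, as a liquid is joined to its vapor. We show that any two strongly mixing interactions, in particular any two completely analytic ones, are joined by a path of finite-range interactions along which the Gibbs state is unique and weakly mixing and the pressure is analytic. The path uses no auxiliary spins, is translation invariant, and keeps the lattice and spin symmetries shared by its endpoints. It is obtained by summing out the spins in large balls around the occurrences of a rare pattern. In the plane this settles the problem: for every symmetry group, the weak mixing region is connected and all its homotopy groups vanish.
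\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a spin system on $\Z^d$, $d\geq2$, whose spins take values in a finite set $S$ of size $q\geq2$. Let $B(x,r)$ be the $\ell_\infty$-ball of radius $r$ about $x$, and let $\cU_r$ be the finite-dimensional space of real functions of the spins in $B(0,r)$. Every translation-invariant, finite-range Hamiltonian is the formal sum of the translates $u\circ\theta_x$ of an \emph{interaction} $u\in\bigcup_{r\geq1}\cU_r$. Its Gibbs measure on a finite $\Lambda\subset\Z^d$ with boundary condition $\tau$ is
\begin{equation}\label{eq:gibbs}
\mu_\Lambda^\tau(\sigma)\propto\exp\Big(-\sum_{x\,:\,B(x,r)\cap\Lambda\neq\emptyset}u(\theta_x\sigma)\Big)\qquad\mbox{for $\sigma$ equal to $\tau$ off $\Lambda$}\,,
\end{equation}
and its \emph{pressure} $\psi(u)$ is the limit, along growing cubes, of the logarithm of the normalizer divided by $|\Lambda|$. The temperature is absorbed into $u$, so $u=0$ is infinite temperature.

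A liquid and its vapor are separated by a first-order transition, yet they form a single phase, since one can go around the critical point. Landau observed that no such detour exists between states of different symmetry \cite[\S83]{LandauLifshitz}. The converse is commonly assumed: two disordered states with the same symmetry should be connected by a path along which nothing singular happens, once enough couplings may be varied. Our goal is to prove this converse.

The standard notion of a disordered, non-critical interaction is \emph{weak mixing} \cite{MO94,MOS94}: there are $C,c>0$ such that, for all finite $\Delta\subset\Lambda$ and all $\tau,\tau'$,
\begin{equation}\label{eq:WM}
\|\mu_\Lambda^\tau-\mu_\Lambda^{\tau'}\|_\Delta\leq C\sum_{x\in\Delta}e^{-c\,\dist(x,\Lambda^c)}\,,
\end{equation}
where $\|\cdot\|_\Delta$ is the total variation distance between the marginals on $\Delta$. It implies that the infinite-volume Gibbs measure is unique and has exponentially decaying correlations. We call $u$ \emph{strongly mixing} if there are $\ell\geq1$ and $C,c>0$ such that
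\begin{equation}\label{eq:SM}
\|\mu_\Lambda^\tau-\mu_\Lambda^{\tau'}\|_\Delta\leq Ce^{-c\,\dist(y,\Delta)}
\end{equation}
whenever $\Lambda$ is a finite union of cubes of side $\ell$ (in arbitrary position), $\Delta\subset\Lambda$, and $\tau,\tau'$ differ only at one site $y\notin\Lambda$. The case $\ell=1$ is the complete analyticity of Dobrushin and Shlosman~\cite{DS85b,DS87}.

Let $\cK$ be the product of the group of isometries of $\Z^d$ fixing the origin and the group of permutations of $S$. It acts on configurations, and $\pi\in\cK$ is a \emph{symmetry} of $u$ if $u\circ\pi=u$. (If a subgroup of $\cK$ only preserves the family of measures \eqref{eq:gibbs}, then averaging $u$ over it leaves these measures unchanged.)

\begin{maintheorem}\label{thm:main}
Let $d\geq2$ and let $u,u'\in\cU_r$ be strongly mixing. There exist $R\geq r$ and a polygonal path $(u_t)_{0\leq t\leq1}$ in $\cU_R$, from $u$ to $u'$, such that:
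\begin{enumerate}[(a)]
\item every common symmetry of $u$ and $u'$ is a symmetry of every $u_t$;
\item the interactions $u_t$ are weakly mixing, with constants independent of $t$;
\item for every $R'\geq R$, the pressure is real analytic on a neighborhood of the path in $\cU_{R'}$.
\end{enumerate}
\end{maintheorem}

The path is explicit and has seven segments. To see the difficulty, suppose one tries to reach infinite temperature by replacing more and more of the spins with independent noise. Choosing the erased sites deterministically breaks translation invariance. Choosing them at random can destroy the Gibbs property \cite{EFHR02}, because the configuration does not reveal which sites were erased. The main idea is to let the configuration itself record the erased set. We fix a family of large patterns, called \emph{seeds}, and declare that every occurrence of a seed erases a much larger ball around it. The weight of a configuration is the original partition function in the union of these balls, with the remaining spins as boundary condition. With this weight the seeds barely feel the spins: up to a tiny error they form a hard-core gas, whose fugacity we may choose. As the balls are so large, they cover nearly all of $\Z^d$ while this gas is still dilute, and at that point $u$ can be exchanged for $u'$.

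In the plane, weak mixing implies strong mixing, by a theorem of Martinelli, Olivieri and Schonmann \cite{MOS94} (see Proposition~\ref{prop:planar} for the form we use). The hypothesis and conclusion of Theorem~\ref{thm:main} then match, and we can determine the topology of the whole weak mixing region.

\begin{maincoro}\label{cor:planar}
Let $d=2$, let $K$ be a subgroup of $\cK$, and let $\cW_r^K$ be the set of weakly mixing, $K$-invariant interactions in $\cU_r$. Then $\cW_r^K$ is open in the space of $K$-invariant elements of $\cU_r$, the pressure is real analytic on it, and every compact subset of $\cW_r^K$ can be contracted to $u=0$ within $\cW_R^K$ for some $R$. In particular, the direct limit $\bigcup_r\cW_r^K$ is path connected and all its homotopy groups vanish.
\end{maincoro}

Paths of this kind were known in particular cases: for the Ising ferromagnet by the Lee--Yang theorem \cite{LY52}, between the Higgs and confinement regimes of lattice gauge theories \cite{OS78,FS79}, and for arbitrary interactions at high temperature or in a strong field. In the general theories, being connected to infinite temperature appears as an assumption. Dobrushin and Shlosman \cite{DS85b} formulate their results in terms of the \emph{main component}, the one that contains $u=0$. Recently, Ma, Khemani and Sang~\cite{MKS26} and Yin and Khemani~\cite{YK26} proposed to classify thermal phases by paths of Gibbs states along which correlations decay. The latter work uses a form of weak mixing, proves a spectral gap for Glauber dynamics along any such path that starts at a product state, and exhibits these paths for several models; see also \cite{KYL26} for quantum systems at high temperature. To our knowledge, it was not known in any dimension $d\geq2$ whether a mixing interaction can lie outside the phase of $u=0$.

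A different notion of triviality, preparation by a shallow circuit of local channels, was derived from a strong mixing assumption by Brand\~ao and Kastoryano \cite{BK19}. Such a circuit is not translation invariant and does not yield a path of Hamiltonians. We also note that the analogue of Corollary~\ref{cor:planar} for quantum ground states fails, owing to symmetry-protected topological phases \cite{CGLW13} (see \cite{RYKB17} for their fate at positive temperature). The corollary shows that weakly mixing classical systems in the plane have no such phases.

Several of our tools have a history. Locating positions by a rare pattern is the marker method of ergodic theory \cite{KS79}. Replacing the inside of a region by its partition function is a basic step of Pirogov--Sinai theory \cite{Zahradnik84}, which Laslier and Lubetzky \cite{LL26} apply to unions of balls under a general Gibbs measure. That such partition functions depend quasilocally on the boundary spins under strong mixing is familiar from the study of decimation \cite{MO93}. Finally, we obtain analyticity from coupling from the past \cite{PW96} by the method of Ott \cite{Ott20}.

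\begin{remark}[What remains open]\label{rem:open}
For $d\geq3$, weak mixing does not exclude phase transitions along a boundary \cite{Shlosman86}, and we do not know whether the entire weak mixing region is connected. Also, our path increases the range, and we do not claim that it is completely analytic. Thus we do not decide whether the completely analytic interactions of a fixed range form a single component.
\end{remark}

\subsection*{Applications}

The first example shows that the obvious path, raising the temperature, does not work in general.

\begin{example}[A transition upon heating]
Let $d=2$, $S=\{-1,0,1\}$ and
\[
u(\sigma)=\beta\sum_{i=1,2}\one_{\{|\sigma_0|\neq|\sigma_{e_i}|\}}+(2\log 2)\,|\sigma_0|\,.
\]
Under $tu$, the variables $|\sigma_x|$ form an Ising model with external field proportional to $2t-1$, and the signs are conditionally independent and uniform. Hence $u$ is weakly mixing \cite{SS95}, while for large $\beta$ the interaction $u/2$ has several Gibbs measures. The weak mixing region is therefore not star-shaped about $0$.
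\end{example}

\begin{example}[High temperature series]
Let $u$ be strongly mixing, or weakly mixing if $d=2$, and take $u'=0$. Expectations of local observables are derivatives of the pressure. By Theorem~\ref{thm:main}(c), the pressure of $u$ and all of its correlation functions are analytic continuations, through real interactions with the symmetries of $u$, of high temperature series in finitely many couplings. If $u$ is spin-flip symmetric, for instance, no external field is needed along the way.
\end{example}

Section~\ref{sec:proof} proves the main results. It uses two propositions, proved in Section~\ref{sec:mixing}, and a routine lemma, proved in Appendix~\ref{app:ratio}.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:planar}}\label{sec:proof}

\subsection{Setup}\label{subsec:setup}
All distances are in $\ell_\infty$, and $B^{+n}:=\{x:\dist(x,B)\leq n\}$. We may assume that $u$ and $u'$ satisfy \eqref{eq:SM} with the same constants, and we call a finite union of cubes of side $\ell$ \emph{thick}. In this section, $c,C>0$ depend only on $d,q,r$, on the constants in \eqref{eq:SM}, and on an upper bound for $\|u\|_\infty$ and $\|u'\|_\infty$. Changing one spin changes the energy by at most $C$; we refer to this as \emph{finite energy}. Strong mixing will be used only through the following lemma.

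\begin{lemma}[Ratio mixing]\label{lem:ratio}
Let $u$ be strongly mixing, let $B$ be a cube, and let $n\geq\ell$. Suppose that $\Lambda,\Lambda'$ are thick sets that coincide in $B^{+n}$, and that $\tau=\tau'$ on $B^{+n}\setminus\Lambda$. Then, for every $\Delta\subset B\cap\Lambda$, every $\alpha\in S^\Delta$, and all values $\zeta,\zeta'$ of the spins in $\Lambda\setminus B^{+n}$ and $\Lambda'\setminus B^{+n}$,
\[
\big|\log\mu_\Lambda^\tau(\alpha\mid\zeta)-\log\mu_{\Lambda'}^{\tau'}(\alpha\mid\zeta')\big|\leq C|B^{+n}|\,e^{-cn}\,.
\]
The same bound holds if each probability is averaged over its conditioning in any way.
\end{lemma}

We will establish weak mixing and analyticity by constructing a local dynamics that forgets its initial state.

\begin{definition}[Moves and circuits]
Let $v\in\cU_R$. A \emph{move} for $v$ has a finite \emph{block} $D$ and, for each configuration on $D^{+2R}\setminus D$, a partition of $S^D$ into classes. It resamples the spins in $D$ from the Gibbs measure of $v$, conditioned to stay in their current class. We realize each move as a function of the spins in $D^{+2R}$ and of its own independent randomness, so that it acts on all configurations at once. A \emph{layer} is a family of moves whose blocks are at mutual distance greater than $2R$, and a \emph{circuit} is a finite sequence of layers. If there are $N$ layers and all blocks have diameter at most $b$, we say that the circuit has \emph{radius} $L=N(b+2R)$.
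\end{definition}

A move with block $D$ preserves the Gibbs measures of $v$ on every $\Lambda\supset D$. The output of a circuit at a site $x$ involves only the input in $B(x,L)$ and the moves whose blocks lie in $B(x,L)$.

\begin{proposition}\label{prop:criterion}
There is $\delta=\delta(d)>0$ with the following property. Suppose that $v\in\cU_R$ has a circuit of radius $L$ such that, for every cube of side $L$, with probability at least $1-\delta$ the output in this cube is the same for all inputs. Then $v$ satisfies \eqref{eq:WM} with constants depending only on $d$ and $L$, and the pressure is real analytic near $v$ in $\cU_{R'}$ for every $R'\geq R$.
\end{proposition}

The construction depends on a single large integer $m$, through
\begin{equation}\label{eq:parameters}
\rho:=m^5\,,\qquad R:=12\rho\,,\qquad z:=e^{-h}:=m^{-d-1}\,,\qquad A:=\rho^{d+1}\,.
\end{equation}
We write $\eps$ for $e^{-cm}$, where $c$ may decrease from line to line. Thus a polynomial in $m$ times $\eps$ is again at most $\eps$. The notation $e^{\pm\eps}$ stands for a number in $[e^{-\eps},e^{\eps}]$.

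\subsection{Geometry of seeds}\label{subsec:seeds}

\begin{definition}[Seeds]
A \emph{seed} $g$ consists of a center $x_g\in\Z^d$ and a pair $(a,b)$ of distinct spin values. Its \emph{cube} is $B(x_g,m)$ and its \emph{core} is $B(x_g,m-2)$. Its \emph{pattern} is the configuration equal to $a$ on $B(x_g,m-1)$ and to $b$ on the rest of the cube. Two seeds are \emph{compatible} if their patterns agree wherever both are defined. A seed is \emph{present} in $\sigma$ if $\sigma$ agrees with its pattern, and $\omega(\sigma)$ is the set of seeds present in $\sigma$.
\end{definition}

The family of seeds is invariant under translations and under $\cK$. The next lemma says that seeds cannot overlap deeply, and that a constant region can be spoiled in many ways without creating a seed.

\begin{lemma}\label{lem:seeds}
\begin{enumerate}[(i)]
\item If $g\neq g'$ are compatible, then the core of $g$ is disjoint from the cube of $g'$.
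\item Let $Q$ be a cube of side $m-1$. There are a set $J\subset Q$ with $|J|\geq cm^d$ and an injective map $(\xi,I)\mapsto\xi^I$, defined for configurations $\xi$ that are constant on $Q$ and for $I\subset J$, such that $\xi^I$ differs from $\xi$ exactly on $I$, and $\omega(\xi^I)$ consists of the seeds of $\omega(\xi)$ whose cubes avoid $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct seeds with the same center are incompatible. If the centers differ and the core of $g$ meets the cube of $g'$, then $B(x_{g'},m-1)$ meets $B(x_g,m-1)$ without being contained in it. It therefore also contains a site at distance exactly $m$ from $x_g$. The pattern of $g$ thus takes two values in $B(x_{g'},m-1)$, where that of $g'$ is constant. This proves (i).

For (ii), let $J:=\{x\in2\Z^d:B(x,1)\subset Q\}$, and obtain $\xi^I$ by applying a fixed cyclic permutation of $S$ to the spins in $I$. The original color can be read on $Q\setminus J$, so the map is injective. In $\xi^I$, each site of $I$ differs from all the sites at distance $1$ from it. In the pattern of a seed, each site agrees with some site at distance $1$, because $d\geq2$. Hence no seed present in $\xi^I$ has a site of $I$ in its cube. Seeds whose cubes avoid $I$ are unaffected.
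\end{proof}

\subsection{The erased Hamiltonian}\label{subsec:erased}
For a set $\omega$ of seeds, define the union of their cubes and the \emph{erased set} by
\[
V(\omega):=\bigcup_{g\in\omega}B(x_g,m)\,,\qquad M(\omega):=\bigcup_{g\in\omega}B(x_g,\rho)\,.
\]
Let $\Omega_0$ be the set of configurations that are constant outside a finite set. For $\sigma\in\Omega_0$, the set $\omega(\sigma)$ is finite, and we put $H(\sigma):=\sum_x(u(\theta_x\sigma)-u(\underline s))$, where $\underline s$ is the constant configuration that $\sigma$ eventually equals. For a finite $\Lambda$, let $Z_\Lambda(\sigma)$ be the sum of $e^{-H(\eta)}$ over all $\eta$ equal to $\sigma$ off $\Lambda$.

\begin{definition}
The \emph{erased Hamiltonian} $F=F_u$ on $\Omega_0$ is given by
\begin{equation}\label{eq:F}
e^{-F(\sigma)}:=q^{-|M\setminus V|}\,Z_M(\sigma)\,,\qquad\mbox{where $M=M(\omega(\sigma))$ and $V=V(\omega(\sigma))$}\,.
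\end{equation}
\end{definition}

Its conditional laws have a simple description. Let $T$ be thick, let $\sigma\in\Omega_0$, and let $\omega$ be a finite set of pairwise compatible seeds whose patterns agree with $\sigma$ off $T$. Write $M=M(\omega)$ and $V=V(\omega)$, and note that $M\cup T$ is thick. Draw $\eta\sim\mu^\sigma_{M\cup T}$, and let $\nu^\sigma_{T,\omega}$ be the law of the configuration $\xi$ which equals
\begin{itemize}
\item $\sigma$ off $T$, and $\eta$ on $T\setminus M$;
\item independent uniform spins on $(T\cap M)\setminus V$;
\item the patterns of $\omega$ on $T\cap V$.
\end{itemize}
All the seeds of $\omega$ are present in $\xi$, possibly along with others. Since
\[
Z_M(\xi)=Z_{M\cup T}(\sigma)\,\mu^\sigma_{M\cup T}(\eta=\xi\mbox{ on }T\setminus M)\,,
\]
every $\xi$ that equals $\sigma$ off $T$ and has $\omega(\xi)=\omega$ satisfies
\begin{equation}\label{eq:key}
e^{-F(\xi)}=q^{-|M\setminus(V\cup T)|}\,Z_{M\cup T}(\sigma)\;\nu^\sigma_{T,\omega}(\xi)\,.
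\end{equation}
The point of this identity is that the prefactor does not see the seeds $g$ with $B(x_g,\rho)\subset T$.

\begin{lemma}\label{lem:flaw}
Let $\nu=\nu^\sigma_{T,\omega}$ and let $Q\subset T\setminus V$ be a cube of side $m-1$. Let $E$ be an event with $\nu(E)>0$ that is defined by prescribing some spins outside $Q$ and forbidding some seeds. Then $\nu(\xi\mbox{ is constant on }Q\mid E)\leq\eps$.
\end{lemma}

\begin{proof}
If $\xi\in E$ is constant on $Q$, then $\xi^I\in E$ for every $I\subset J$ by Lemma~\ref{lem:seeds}(ii), and $\nu(\xi^I)\geq e^{-C|I|}\nu(\xi)$ by finite energy. By injectivity, the conditional probability is at most $(1+e^{-C})^{-|J|}$.
\end{proof}

The Hamiltonian $F$ has infinite range. We now approximate it by one of range $R$, using the telescoping of Sullivan \cite{Sullivan73}.

\begin{lemma}\label{lem:truncation}
\begin{enumerate}[(i)]
\item If $\sigma,\sigma'\in\Omega_0$ differ only in a ball of radius $2\rho$, then $|F(\sigma)-F(\sigma')|\leq C\rho^d$.
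\item There is a continuous map $u\mapsto\hat u$ from $\cU_r$ to $\cU_R$, with $\widehat{u\circ\pi}=\hat u\circ\pi$ for all $\pi\in\cK$, such that for strongly mixing $u$ and all $\sigma,\sigma'\in\Omega_0$ differing at one site,
\begin{equation}\label{eq:approx}
\Big|F(\sigma)-F(\sigma')-\sum_x\big(\hat u(\theta_x\sigma)-\hat u(\theta_x\sigma')\big)\Big|\leq\eps\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma,\sigma'$ differ only in $B(0,2\rho)$, and put $T=B(0,4\rho)$. A seed present in just one of them has $B(x_g,\rho)\subset T$, so \eqref{eq:key} gives
\begin{equation}\label{eq:difference}
F(\sigma)-F(\sigma')=\log\nu^{\sigma'}_{T,\omega(\sigma')}(\sigma')-\log\nu^\sigma_{T,\omega(\sigma)}(\sigma)\,.
\end{equation}
Both logarithms lie in $[-C|T|,0]$ by finite energy, which proves (i).

If two configurations in $\Omega_0$ agree on $B(0,n)$, with $n\geq R$, then their erased sets coincide in $B(0,n-2\rho)=T^{+(n-6\rho)}$. Applying Lemma~\ref{lem:ratio} with $B=T$ to each term of \eqref{eq:difference}, we obtain:
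\begin{equation}\label{eq:quasilocal}
\begin{gathered}
\mbox{modifying $\sigma$ and $\sigma'$ in the same way outside $B(0,n)$, within $\Omega_0$,}\\
\mbox{changes $F(\sigma)-F(\sigma')$ by at most $Ce^{-cn}$.}
\end{gathered}
\end{equation}
Fix $o\in S$. Let $\sigma^{\geq}$ and $\sigma^{>}$ be obtained from $\sigma$ by setting to $o$ the spins at lexicographically negative and nonpositive sites, respectively. For $\sigma$ equal to $o$ outside a finite set, put $f(\sigma):=F(\sigma^\geq)-F(\sigma^>)$. As $F$ is translation invariant and vanishes on constant configurations, $F(\sigma)=\sum_xf(\theta_x\sigma)$. Define $\tilde u\in\cU_R$ by setting the spins outside $B(0,R)$ to $o$ and then applying $f$.

Let $\sigma,\sigma'$ equal $o$ outside a finite set and differ only at $y$. By \eqref{eq:quasilocal}, the difference between the values of $f-\tilde u$ at $\theta_x\sigma$ and at $\theta_x\sigma'$ is at most $Ce^{-c\max\{R,|x-y|\}}$. Summing over $x$ gives \eqref{eq:approx} for $\tilde u$. For general $\sigma,\sigma'\in\Omega_0$, first set the spins outside $B(y,2R)$ to $o$; this leaves the sum in \eqref{eq:approx} unchanged, and \eqref{eq:quasilocal} controls the other term.

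Finally, put $\hat u:=|\cK|^{-1}\sum_{\pi\in\cK}\widetilde{u\circ\pi}\circ\pi^{-1}$, which is equivariant and continuous in $u$. Each $u\circ\pi$ is strongly mixing with the constants of $u$, and $F_{u\circ\pi}=F_u\circ\pi$. Hence each summand satisfies \eqref{eq:approx}, and so does $\hat u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}
Let $\sn(\sigma)$ be the indicator that a seed centered at the origin is present, and let $\sv(\sigma)$ be the indicator that $0\notin M(\omega(\sigma))$. Both belong to $\cU_R$ and are $\cK$-invariant. The path starts with the four segments
\begin{equation}\label{eq:path}
u\ \xrightarrow{\ \rm I\ }\ \hat u+A\sn\ \xrightarrow{\ \rm II\ }\ \hat u+h\sn\ \xrightarrow{\ \rm III\ }\ \hat u+h\sn+A\sv\ \xrightarrow{\ \rm IV\ }\ \hat u'+h\sn+A\sv\,,
\end{equation}
and ends with the segments III, II, I for $u'$, traversed backwards. Segment I turns on the erasure while seeds are suppressed, II raises their fugacity to $z$, III penalizes the few sites that are not erased, and IV exchanges the interaction.

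Part (a) follows from Lemma~\ref{lem:truncation}(ii). For (b) and (c), fix an interaction $v$ on one of the segments I--IV. We will construct a circuit for $v$ as in Proposition~\ref{prop:criterion}, whose radius is polynomial in $m$ and independent of $v$. Steps 1 and 2 make the seeds independent of the input, and Steps 3 and 4 do the same for the remaining spins.

We use two conventions. First, a move is a local operation, so when computing its law we may assume that the configuration lies in $\Omega_0$. As all blocks will have polynomial size, \eqref{eq:approx} then lets us replace the Hamiltonians of $\hat u,\hat u'$ by $F_u,F_{u'}$ at the price of a factor $e^{\pm\eps}$ in every probability. Second, an assertion about a given place and time in the circuit holds \emph{overwhelmingly} if, outside an event of probability $\eps$, it holds for all inputs simultaneously. All our bounds are uniform in the place and time. By a union bound, such an assertion therefore holds overwhelmingly at all the relevant times throughout any region of polynomial size.

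\step{1}{The odds of a seed}
The \emph{move at a seed $g$} has block $D=B(x_g,2\rho)$ and is conditioned to leave $\omega':=\omega(\sigma)\setminus\{g\}$ unchanged. Let $p$ be the probability that $g$ is present after it. If $g$ is incompatible with some seed of $\omega'$, then $p=0$. Otherwise we call $g$ \emph{allowed}, and put $k:=|B(x_g,\rho)\setminus M(\omega')|$. We claim that for an allowed $g$,
\begin{align}
p&\leq\eps&&\mbox{on segment I}\,,\label{eq:odds1}\\
p/(1-p)&=e^{-h'+\lambda k}\,e^{\pm\eps}&&\mbox{if $v=\hat u+h'\sn+\lambda\sv$ (segments II, III)}\,,\label{eq:odds2}\\
p&\geq1-\eps&&\mbox{on segment IV, if $k\geq1$}\,,\label{eq:odds3}\\
p/(1-p)&=z\,e^{\pm\eps}&&\mbox{on segment IV, if $D\subset M(\omega')$}\,.\label{eq:odds4}
\end{align}

On segment I the Hamiltonian is $H+s(F-H+A|\omega|)$ for some $s\in[0,1]$. Let $Q$ be a cube of side $m-1$ in the core of $g$. If $\omega(\xi)=\omega'\cup\{g\}$ and $I\neq\emptyset$, then $\omega(\xi^I)=\omega'$ by the two parts of Lemma~\ref{lem:seeds}. Passing from $\xi$ to $\xi^I$ increases $H$ by at most $C|I|$. It decreases $F-H+A|\omega|$, by Lemma~\ref{lem:truncation}(i) and the choice of $A$. Hence $p\leq(1+e^{-C})^{-|J|}$, which gives \eqref{eq:odds1}.

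For \eqref{eq:odds2}, put $\omega_0=\omega'$, $\omega_1=\omega'\cup\{g\}$ and $\nu_i=\nu^\sigma_{D,\omega_i}$. The prefactor in \eqref{eq:key} is the same for $i=0,1$, so
\[
\frac p{1-p}=e^{-h'+\lambda k}\,e^{\pm\eps}\,\frac{\nu_1(\omega(\xi)=\omega_1)}{\nu_0(\omega(\xi)=\omega_0)}\,.
\]
Let $E$ be the event that forbids all seeds outside $\omega'$ whose cubes avoid $B(x_g,\rho)$. As $M(\omega_0)\cup D=M(\omega_1)\cup D$, the measures $\nu_0$ and $\nu_1$ have the same marginal off $B(x_g,\rho)$. Thus $\nu_0(E)=\nu_1(E)$, and this is positive because $\sigma\in E$ is charged by one of the two measures. On $E$, any present seed outside $\omega_i$ has a cube that meets $B(x_g,\rho)$. By Lemma~\ref{lem:seeds}(i), its core is then a subset of $D\setminus V(\omega_i)$ on which $\xi$ is constant. Lemma~\ref{lem:flaw} and a union bound give $\nu_i(\omega(\xi)=\omega_i\mid E)\geq1-\eps$, and \eqref{eq:odds2} follows.

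On segment IV we add $s(F_{u'}-F_u)$ to the Hamiltonian of \eqref{eq:odds2} with $h'=h$ and $\lambda=A$. By Lemma~\ref{lem:truncation}(i), this changes the odds by a factor of at most $e^{C\rho^d}$, which gives \eqref{eq:odds3}. If $D\subset M(\omega')$, then the move changes neither the erased set nor the spins outside it. By \eqref{eq:F}, the added term is then the same for all outcomes of the move, which gives \eqref{eq:odds4}.

We realize the move with a uniform variable $U\in[0,1]$, making $g$ present if and only if $U<p$. The block is then filled in with additional randomness.

\step{2}{Coalescence of the seeds}
Two seeds are of the same \emph{type} if they have the same pair $(a,b)$ and their centers are congruent modulo $4m+1$. Distinct seeds are \emph{neighbors} if their cubes intersect. Each seed has no neighbor of its own type and exactly one neighbor of every other type. A \emph{round} performs the moves at all seeds of one type, split into polynomially many layers, and a \emph{sweep} consists of one round for each type, in a fixed order. The circuit begins with $m+2$ sweeps.

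Let $p_0$ equal $0$ on segment I, $e^{-h'}/(1+e^{-h'})$ on segment II, and $z/(1+z)$ on segments III and IV. In all cases $p_0\leq z$. Call a move at $g$ \emph{plain} if it leaves $g$ present exactly when $g$ is allowed and $U<p_0$. We claim that
\begin{equation}\label{eq:plain}
\mbox{from the third sweep on, every move is overwhelmingly plain.}
\end{equation}
Since $|U-p_0|>\eps$ overwhelmingly, it suffices to show that, overwhelmingly, $|p-p_0|\leq\eps$ whenever $g$ is allowed. On segments I and II this is immediate from \eqref{eq:odds1} and \eqref{eq:odds2}. On segments III and IV, by \eqref{eq:odds2} and \eqref{eq:odds4}, we must show that $D\subset M(\omega')$ overwhelmingly.

We first check that on these two segments, from the second sweep on, overwhelmingly
\begin{equation}\label{eq:birth}
p\geq z/2\qquad\mbox{whenever $g$ is allowed}\,.
\end{equation}
On segment III this always holds, by \eqref{eq:odds2}. On segment IV, \eqref{eq:odds3} shows that overwhelmingly an allowed seed with $k\geq1$ is present after its move. This has two consequences. An erased site stays erased. Also, every site $x$ is erased after a move at a seed centered at $x$, since if $x\notin M(\omega')$ then this seed is allowed and has $k\geq1$. So from the second sweep on, overwhelmingly $D\subset M(\omega(\sigma))$. Then either $k\geq1$ or $D\subset M(\omega')$, and \eqref{eq:birth} follows from \eqref{eq:odds3} and \eqref{eq:odds4}.

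Next, consider two consecutive rounds after the first sweep, and a site $y$. There are at least $c(\rho/m)^d$ seeds $g$ of the type of the first round with $x_g\in B(y,\rho/8)$. For each of them, let $g^*$ be its neighbor of the type of the second round; the seeds $g^*$ are distinct. The events that the moves at $g$ and at $g^*$ both have $U<z/2$ are independent, so one of them occurs except with probability
\[
\exp\big(-cz^2(\rho/m)^d\big)=\exp(-cm^{2d-2})\leq\eps\,.
\]
For such a $g$, \eqref{eq:birth} shows that $g$ or one of its neighbors is present just after the move at $g$. That seed remains present until the end of the second round: either it has no move in this period, or it is $g^*$, which is kept by \eqref{eq:birth}. Consequently, from the third sweep on, every ball of radius $\rho/4$ overwhelmingly contains the center of a present seed. A ball of radius $\rho$ contains two disjoint such balls, so every site is overwhelmingly erased by at least two seeds. This gives $D\subset M(\omega')$ and proves \eqref{eq:plain}.

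Suppose now that, after a plain move, a seed is present for one input and absent for another. Then this move had $U<z$, and just before it the two inputs disagreed about some neighbor. The status of that neighbor was set by its latest move, in the same sweep or in the preceding one. Starting from sweep $m+2$ and iterating, a disagreement about a given seed thus yields a chain of $m$ distinct moves, all with $U<z$. There are at most $(q^2(4m+1)^d)^m$ possible chains, so this has probability at most $(Cm^dz)^m\leq\eps$. We conclude that
\begin{equation}\label{eq:seeds-coalesce}
\mbox{after the sweeps, the status of each seed is overwhelmingly the same for all inputs.}
\end{equation}

\step{3}{Sampling a tile}
The rest of the circuit consists of $d+1$ layers of moves that are conditioned to leave $\omega=\omega(\sigma)$ unchanged. We couple them by sequential sampling; see \cite{Spinka20} for related couplings of unconditioned measures.

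Partition $\Z^d$ into \emph{tiles}, which are cubes of side $w:=26\rho$ indexed by $\Z^d$. Two tiles are \emph{adjacent} if their indices are at distance $1$. Put $\kappa:=2^{d+1}(d+1)+1$. For $0\leq j\leq d$, the \emph{$j$-th corridor} consists of the tiles whose index has some coordinate congruent to $j\kappa$ modulo $(d+1)\kappa$. The other tiles form cubes at mutual distance greater than $2R$, and these cubes are the blocks of layer $j$.

Overwhelmingly, the Hamiltonian governing the move in such a block $D$ is $F_u$ plus a constant. On segments II and III this is clear, since $\omega$ is fixed. On segment I, Step 2 shows that $M(\omega)$ is overwhelmingly disjoint from $D^{+2r}$, and then $F_u-H$ does not depend on the spins in $D$. On segment IV we have $D\subset M(\omega)$ overwhelmingly, and then neither $F_u$ nor $F_{u'}$ depends on them.

We sample the tiles of $D$ one at a time from their conditional laws, going through the $2^d$ parity classes of indices in a fixed order. Call a tile \emph{flawed} if it contains a cube of side $m-1$, disjoint from $V(\omega)$, on which the configuration is constant. To sample a tile $X$ from a law $p$ on $S^X$, we first use a uniform variable $U$ to make $X$ flawed if and only if $U<p(\mbox{flawed})$. Among the configurations of the chosen kind, we then take the $\alpha$ that minimizes $\mathcal E_\alpha/p(\alpha)$, where $(\mathcal E_\alpha)_{\alpha\in S^X}$ are independent standard exponentials.

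Let $T$ be the union of $X$ and the tiles of $D$ that come after it. Condition on the randomness used before $X$. Suppose that the Hamiltonian is as above for all inputs, and that:
\begin{enumerate}[(1)]
\item the present seeds centered in $X^{+3w}$ are the same for all inputs;
\item every tile adjacent to $X$ and not in $T$ is flawless, and is the same for all inputs.
\end{enumerate}
We claim that then, with probability at least $1-\eps$, the tile $X$ is flawless and is the same for all inputs.

For a given input, let $\sigma$ be the current configuration off $T$, let $\nu=\nu^\sigma_{T,\omega}$, and let $E$ be the event that forbids all seeds outside $\omega$. By \eqref{eq:key}, $p(\alpha)=e^{\pm\eps}\nu(\alpha\mid E)$. Hence $p(\mbox{flawed})\leq\eps$ for every input, by Lemma~\ref{lem:flaw}.

Let $E'\supset E$ forbid only those seeds outside $\omega$ whose cubes are not contained in $X^{+w}$. Let $\alpha\in S^X$ be flawless and agree with the patterns of $\omega$. If $\xi$ equals $\alpha$ on $X$ and lies in $E'\setminus E$, then some seed outside $\omega$ is present within $X^{+w}$. Its core avoids $V(\omega)$ by Lemma~\ref{lem:seeds}(i) and has side $2m-3$, so it contains a cube of side $m-1$ lying in a single tile. That tile is flawed, so by (2) it lies in $T\setminus X$. Lemma~\ref{lem:flaw} now gives $\nu(E\mid\alpha,E')\geq1-\eps$, and therefore
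\begin{equation}\label{eq:tile}
p(\alpha)=e^{\pm\eps}\,\nu(\alpha\mid E')\,\frac{\nu(E')}{\nu(E)}\,.
\end{equation}
The event $E'$ depends only on spins outside $X^{+w/2}$. So $\nu(\alpha\mid E')$ is $q^{-|(X\cap M)\setminus V|}$ times an average of the probabilities
\[
\mu^\sigma_{M\cup T}\big(\eta=\alpha\mbox{ on }X\setminus M\ \big|\ \eta\mbox{ outside }X^{+w/2}\big)\,.
\]
By (1) and (2), the sets $M,V$ and the boundary condition $\sigma$ are the same for all inputs within $X^{+w/2}$. Lemma~\ref{lem:ratio} shows that $\nu(\alpha\mid E')$ is the same for all inputs up to a factor $e^{\pm\eps}$. The last factor in \eqref{eq:tile} does not depend on $\alpha$, so the same is true of $p(\alpha\mid\mbox{flawless})$.

Let $p_*$ be the law $p(\cdot\mid\mbox{flawless})$ for one fixed input. All inputs select the same flawless $\alpha$ provided that $U>\eps$ and that the smallest of the ratios $\mathcal E_\alpha/p_*(\alpha)$ is smaller than all the others by a factor $e^{2\eps}$. The latter event has probability
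\[
\sum_\alpha\frac{e^{-2\eps}p_*(\alpha)}{e^{-2\eps}p_*(\alpha)+1-p_*(\alpha)}\geq e^{-2\eps}\,,
\]
which proves the claim.

\step{4}{Coalescence of the spins}
We label tiles as \emph{settled} or \emph{unsettled} by a deterministic rule. Before layer $0$, all tiles are unsettled. When a tile is sampled, it becomes settled if all the adjacent tiles that lie in the corridor or were sampled earlier in the same move are settled, and it becomes unsettled otherwise. Corridor tiles keep their labels. By \eqref{eq:seeds-coalesce}, Step 3, and induction over the $(d+1)2^d$ pairs of a layer and a parity class, each settled tile is overwhelmingly flawless and the same for all inputs.

Adjacent tiles belong to different parity classes. Hence a tile that is unsettled after layer $j$ is within index distance $2^d$ of a tile of the $j$-th corridor that was unsettled before this layer. A tile that is unsettled at the end would thus be within index distance $(d+1)2^d$ of each of the $d+1$ corridors. For two of the corridors this would be witnessed by the same coordinate, forcing $\kappa\leq2(d+1)2^d$, which is false. So all tiles are settled at the end.

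The radius $L$ of the whole circuit is polynomial in $m$. By a union bound, the output in a cube of side $L$ is the same for all inputs with probability at least $1-\eps$. Once $m$ is so large that $\eps\leq\delta(d)$, Proposition~\ref{prop:criterion} gives (b) and (c). \qed

\subsection{Proof of Corollary~\ref{cor:planar}}
We need the theorem of \cite{MOS94} (see also \cite{Ott25}) for unions of squares in arbitrary position, with locally uniform constants.

\begin{proposition}\label{prop:planar}
Let $d=2$. Every weakly mixing $u\in\cU_r$ has a neighborhood in $\cU_r$ on which \eqref{eq:SM} holds with common constants $\ell,C,c$.
\end{proposition}

By Theorem~\ref{thm:main}, a strongly mixing interaction is weakly mixing and the pressure is analytic near it. This gives the first two assertions of the corollary. Now let $\mathcal X\subset\cW_r^K$ be compact. A union of squares of side $\ell$ is also a union of squares of any smaller side, so \eqref{eq:SM} holds on $\mathcal X$ with common constants. A single value of $m$ therefore serves all $u\in\mathcal X$ in the proof of Theorem~\ref{thm:main}, with $u'=0$. By Lemma~\ref{lem:truncation}(ii), the vertices of the path depend continuously on $u$. Running each segment in time $1/7$, the map $(u,t)\mapsto u_t$ contracts $\mathcal X$ to $0$ within $\cW_R^K$. \qed

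\section{Mixing criteria}\label{sec:mixing}

\subsection{Coalescence and analyticity: proof of Proposition~\ref{prop:criterion}}
The argument follows the scheme of \cite{Ott20}. Let $Q_i=Li+[0,L)^d$ for $i\in\Z^d$, and assign each move to one cube $Q_i$ that meets its block. Take independent copies of the circuit, indexed by $n\geq0$, and apply copy $n$ at time $-n$. Call $(i,n)$ \emph{bad} if the output of copy $n$ in $Q_i$ depends on its input. This event has probability at most $\delta$, and is determined by the randomness assigned to the pairs $(j,n)$ with $|j-i|\leq1$. The \emph{children} of $(i,n)$ are the pairs $(j,n+1)$ with $|j-i|\leq1$. The probability that $(i,0)$ starts a chain of $n$ bad pairs, each a child of the previous one, is at most $(3^d\delta)^n$. We take $3^d\delta\leq\frac12$.

To prove \eqref{eq:WM}, start from samples of $\mu_\Lambda^\tau$ and $\mu_\Lambda^{\tau'}$, and apply to both a large number of the copies, omitting the moves whose blocks are not contained in $\Lambda$. This preserves both laws. If $\dist(x,\Lambda^c)>(n+2)L$, then the results can differ at $x\in Q_i$ only if $(i,0)$ starts a chain of $n$ bad pairs. This has probability at most $2^{-n}$, and a union bound over $x\in\Delta$ gives \eqref{eq:WM}.

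Let $\mu$ be the unique infinite-volume Gibbs measure of $v$. For a finite $Y\subset\Z^d$, let $\cC(Y)$ be the smallest set that contains $Y\times\{0\}$ and the children of each of its bad elements. It is almost surely finite. Hence applying the copies from the infinite past defines a configuration $\sigma$, whose law is $\mu$ because the circuit preserves $\mu$. The event $\{\cC(Y)=\Gamma\}$, and on this event the spins of $\sigma$ in $\bigcup_{i\in Y}Q_i$, are determined by the randomness within distance $1$ of $\Gamma$.

Let $f$ be a complex function of the spins in $B(0,R')$ and let $\Lambda$ be a cube. Expand
\[
\exp\Big(-\sum_{x\in\Lambda}f\circ\theta_x\Big)=\sum_{I\subset\Lambda}\ \prod_{x\in I}\big(e^{-f\circ\theta_x}-1\big)=\sum_YG_Y\,,
\]
where $G_Y$ collects the sets $I$ for which $Y$ indexes the cubes that meet $I^{+R'}$. There are at most $2^{L^d|Y|}$ such sets $I$, each of size at least $|Y|/(2R'+1)^d$. So, putting $\delta_1:=\delta^{1/9^d}$, we have $\|G_Y\|_\infty\leq\delta_1^{|Y|}$ when $\|f\|_\infty$ is small enough, uniformly in $\Lambda$.

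Link two points of $\Z^{d+1}$ if they are at distance at most $2$, and call a finite set a \emph{polymer} if it is connected under this relation. Write $Y(\Gamma):=\{i:(i,0)\in\Gamma\}$. If $\Gamma$ has components $\Gamma_j$, then $G_{Y(\Gamma)}=\prod_jG_{Y(\Gamma_j)}$, and $\cC(Y(\Gamma))=\Gamma$ if and only if $\cC(Y(\Gamma_j))=\Gamma_j$ for all $j$. Distinct components use disjoint randomness. Therefore
\begin{equation}\label{eq:polymers}
\Xi_\Lambda(f):=\mu\Big(e^{-\sum_{x\in\Lambda}f\circ\theta_x}\Big)=\sum_{\{\Gamma_j\}}\prod_j\mathsf w(\Gamma_j)\,,\qquad
\mathsf w(\Gamma):=\mathbb E\big[G_{Y(\Gamma)}(\sigma)\,\one_{\{\cC(Y(\Gamma))=\Gamma\}}\big]\,,
\end{equation}
where the sum is over finite families of polymers at mutual distance greater than $2$.

If $\cC(Y)=\Gamma$, then $\Gamma$ contains at least $(|\Gamma|-|Y|)/3^d$ bad pairs. Any $k$ given pairs are all bad with probability at most $\delta^{k/3^d}$, since pairs with the same value of $i$ modulo $3$ are independent. Summing over the possible sets of bad pairs gives $|\mathsf w(\Gamma)|\leq(2\delta_1)^{|\Gamma|}$.

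The number of polymers of size $k$ through a given point is at most $C(d)^k$. For small $\delta(d)$, the Koteck\'y--Preiss criterion \cite{KP86} therefore holds: for each polymer $\Gamma_0$, the sum of $|\mathsf w(\Gamma)|e^{|\Gamma|}$ over the polymers within distance $2$ of $\Gamma_0$ is at most $|\Gamma_0|$. It implies that $\log\Xi_\Lambda$ has an absolutely convergent cluster expansion, in which the clusters through any given point contribute at most $1$. Every polymer of nonzero weight contains one of $O(|\Lambda|)$ points $(i,0)$. Thus $|\Lambda|^{-1}\log\Xi_\Lambda(f)$ is analytic and bounded, uniformly in $\Lambda$, in a complex ball about $f=0$. For real $f$ it converges to $\psi(v+f)-\psi(v)$, and Vitali's theorem completes the proof. \qed

\subsection{Two dimensions: proof of Proposition~\ref{prop:planar}}
We combine the annulus coupling of \cite{MOS94} with the comparison argument of \cite{DS85a}. Constants now depend on $u$, and $\gamma$ denotes the exponent in \eqref{eq:WM}. Call a finite $D\subset\Z^2$ \emph{simple} if every row and every column meets it in at most two intervals.

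\step{1}{Simple sets}
Let $D$ be simple, and let $\tau,\tau'$ differ only at $y\notin D$. We claim that
\begin{equation}\label{eq:stretched}
\|\mu_D^\tau-\mu_D^{\tau'}\|_{D\setminus B(y,n)}\leq Ce^{-c\sqrt n}\,.
\end{equation}
Put $\varphi(x):=e^{-\gamma\dist(x,D^c)/2}$. For $x\in D$, the distance to $D^c$ is attained at a site $b\notin D$ with a horizontal or a vertical neighbor in $D$. Each row contains at most four sites $b$ of the first kind, so the sum of $e^{-\gamma|x-b|/2}$ over all such $b$ and over $x$ in a given row is at most $C$. The same holds for the second kind and columns. Hence $\sum_{x\in D\cap B(y,n)}\varphi(x)\leq Cn$.

Let $\mathcal A_k:=\{x\in D:k<|x-y|\leq k+2r\}$. For large $n$, at least half of the values $k\in[n/2,n-2r]$ satisfy $\sum_{x\in\mathcal A_k}\varphi(x)\leq C$. Among them we can choose $k_0<k_1<\cdots<k_J$, with $J\geq c\sqrt n$ and with gaps at least $\sqrt n+2r$. For $j\geq1$, put $D_j:=D\setminus B(y,k_{j-1}+2r)$. Then
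\[
\sum_{x\in\mathcal A_{k_j}}e^{-\gamma\dist(x,D_j^c)/2}\leq C+Cne^{-\gamma\sqrt n/2}\leq C\,.
\]
For a large constant $t$, the sites of $\mathcal A_{k_j}$ at distance greater than $t$ from $D_j^c$ therefore contribute at most $\frac12$ to the right-hand side of \eqref{eq:WM}, and the number of other sites in $\mathcal A_{k_j}$ is bounded. By weak mixing and finite energy, any two Gibbs measures on $D_j$ can be coupled to agree on $\mathcal A_{k_j}$ with probability at least $c$.

Now reveal the two configurations outwards from $y$, using this coupling at each $j$. Once they agree on some $\mathcal A_{k_j}$, their conditional laws beyond it are equal. This fails for all $j$ with probability at most $(1-c)^J$, which proves \eqref{eq:stretched}.

Suppose in addition that $D$ lies in a ball of radius $N$. Taking $n=\lceil N^{1/4}\rceil$ in \eqref{eq:stretched}, we obtain a coupling of $\mu_D^\tau$ and $\mu_D^{\tau'}$ with at most $C_1\sqrt N$ disagreements in expectation, where $C_1$ does not depend on $N$. For fixed $N$ there are only finitely many cases up to translation. So the bound $W:=2C_1\sqrt N$ is valid for all interactions in a neighborhood of $u$.

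\step{2}{Thick sets}
Fix a large $N$ and an interaction in this neighborhood, and put $\ell:=2N+1$. Let $\Lambda$ be thick, and let $\tau,\tau'$ differ only at $y\notin\Lambda$. Rows and columns meet $\Lambda$ in intervals of length at least $\ell$, so each set $D_b:=\Lambda\cap B(b,N)$, $b\in\Z^2$, is simple.

Put $\chi(x):=e^{|x-y|/(2N+2r)}$. For a coupling of $\mu_\Lambda^\tau$ and $\mu_\Lambda^{\tau'}$, let $p(x)$ be the probability of a disagreement at $x$, so that $p=\one_{\{y\}}$ off $\Lambda$. Choose the coupling that minimizes $\Sigma:=\sum_{x\in\Lambda}\chi(x)p(x)$. We may resample $D_b$ in both configurations so that the expected number of disagreements in $D_b$ is at most $W$ times the number of disagreements in $B(b,N+2r)\setminus D_b$. This follows from Step 1 by changing the boundary condition one site at a time. The result is another coupling, so by minimality
\[
\sum_{x\in D_b}\chi(x)p(x)\leq eW\sum_{x\in B(b,N+2r)\setminus D_b}\chi(x)p(x)\,.
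\]
Summing over $b\in\Z^2$ gives $(2N+1)^2\,\Sigma\leq eW(CN\Sigma+CN^2)$, with $C$ depending only on $r$. As $W=2C_1\sqrt N$, for large $N$ this bounds $\Sigma$ by a constant $C_2$ that is independent of $\Lambda,\tau,\tau'$. Hence
\[
\|\mu_\Lambda^\tau-\mu_\Lambda^{\tau'}\|_\Delta\leq\sum_{x\in\Delta}p(x)\leq C_2\,e^{-\dist(y,\Delta)/(2N+2r)}\,,
\]
which is \eqref{eq:SM}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:ratio}}\label{app:ratio}

We first show that if $\Lambda$ is thick, $\Delta\subset\Lambda$, and $\tau,\tau'$ differ only at $y\notin\Lambda$, then
\begin{equation}\label{eq:one-site}
\big|\log\mu_\Lambda^{\tau'}(\alpha)-\log\mu_\Lambda^\tau(\alpha)\big|\leq Ce^{-cj}\qquad\mbox{for all $\alpha\in S^\Delta$, where $j=\dist(y,\Delta)$}\,.
\end{equation}
The ratio of the two probabilities is $\mu_\Lambda^\tau(\phi\mid\alpha)/\mu_\Lambda^\tau(\phi)$, for a function $\phi$ of the spins in $\Lambda\cap B(y,2r)$ with $|\log\phi|\leq C$. We may therefore assume that $j>\ell+2r$. Let $\Lambda_1$ be the union of the cubes of side $\ell$ contained in $\Lambda\cap B(y,j-1)$. It is thick, avoids $\Delta$, and contains $\Lambda\cap B(y,j-\ell)$. Both $\mu_\Lambda^\tau(\phi\mid\alpha)$ and $\mu_\Lambda^\tau(\phi)$ are averages of $\mu_{\Lambda_1}^\eta(\phi)$ over configurations $\eta$ equal to $\tau$ off $\Lambda$. Two such boundary conditions differ at no more than $Cj^d$ sites within distance $2r$ of $\Lambda_1$, all of them outside $B(y,j-\ell)$. Changing these one at a time and using \eqref{eq:SM}, the two averages differ by at most $Cj^de^{-cj}$. This proves \eqref{eq:one-site}.

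In the setting of the lemma, let $\Lambda_0$ be the union of the cubes of side $\ell$ contained in $\Lambda\cap B^{+n}=\Lambda'\cap B^{+n}$. It is thick and contains $\Lambda\cap B^{+(n-\ell)}$. Both probabilities in the lemma, and any averages of them, are averages of $\mu_{\Lambda_0}^\eta(\alpha)$ over configurations $\eta$ equal to $\tau$ on $B^{+(n-\ell)}\setminus\Lambda_0$. Two such boundary conditions differ at no more than $C|B^{+n}|$ sites within distance $2r$ of $\Lambda_0$, each at distance greater than $n-\ell$ from $\Delta$. Applying \eqref{eq:one-site} at each of these sites gives the lemma. \qed

\end{document}
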